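\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\m}{\Lambda}
\newcommand{\s}{\hfill\blacksquare}
\newcommand{\D}{{\rm D}}
\newcommand{\gp}{{\rm gp}}
\newcommand{\mon}{{\rm mon}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cok}{\operatorname{Coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\pd}{\operatorname{proj.dim}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\pf}{\noindent{\bf Proof.} \ }

\begin{document}
\title[Weakly Gorenstein tensor algebras and matrix algebras]{Weakly Gorenstein tensor algebras and triangular matrix algebras}
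\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be finite-dimensional algebras over a field $k$. Suppose that every exact complex of finitely generated projective right $B$-modules is totally acyclic, as is the case when $B$ is Gorenstein. We describe all the semi-Gorenstein-projective modules over $A\otimes_kB$, and prove that $A\otimes_kB$ is left weakly Gorenstein if and only if $A$ is. This was known for $B$ of finite global dimension. It does not extend to all weakly Gorenstein algebras $B$: there is a $4$-dimensional representation-finite algebra whose tensor square is left weakly Gorenstein precisely when $k$ is algebraic over a finite field. A triangular matrix algebra whose bimodule has finite projective dimension on both sides is shown to be left weakly Gorenstein if and only if its diagonal algebras are, and neither finiteness condition can be omitted. One of the examples showing this is CM-free and right weakly Gorenstein, but not left weakly Gorenstein. This answers two questions of Ringel and Zhang in the negative.
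\end{abstract}
\maketitle

\section{\bf Introduction}

Tensor algebras $A\otimes_kB$ and triangular matrix algebras $\left(\begin{smallmatrix}A&M\\0&B\end{smallmatrix}\right)$ are known to inherit weak Gorensteinness from $A$ and $B$ under rather strong conditions on $B$ or $M$. In this paper we weaken these conditions, and we show by examples that they cannot be removed. The examples also show that weak Gorensteinness is neither stable under extension of the ground field nor left-right symmetric.

\subsection{} Algebras are nonzero, and modules are finitely generated. They are left modules unless we say otherwise. Let $A$ be an Artin algebra with duality $\D$. For a module $X$, write $X^*=\Hom_A(X,A)$, and let $\phi_X: X\lra X^{**}$ be the evaluation map. One calls $X$ {\it semi-Gorenstein-projective} if $\Ext^i_A(X,A)=0$ for all $i\ge1$; these modules form the category ${}^\perp A$. If both $X$ and $X^*$ are semi-Gorenstein-projective, then $X$ is {\it double semi-Gorenstein-projective}. If in addition $\phi_X$ is bijective, then $X$ is {\it Gorenstein-projective}; these modules form the category $\gp(A)$. They are also the cokernels of the differentials in {\it totally acyclic} complexes, that is, in exact complexes of projective modules with exact $A$-dual ([AB], [Chr, Theorem 4.2.6]).

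\vskip5pt

Following Ringel and Zhang [RZ1], $A$ is {\it left weakly Gorenstein} if ${}^\perp A=\gp(A)$. It is {\it CM-free} if all the modules in $\gp(A)$ are projective. The first algebras which are not weakly Gorenstein were found by Jorgensen and \c{S}ega [JS1]; for further examples see [M] and [RZ1].

\subsection{} Let $A$ and $B$ be finite-dimensional algebras over a field $k$, and $\m=A\otimes_kB$. A $\m$-module is {\it monic} if it is projective over $B$. Let $\mon(B,A)$ be the category of monic modules, and $\mon(B,{}^\perp A)$ the category of monic modules $X$ with $V\otimes_BX\in{}^\perp A$ for all right $B$-modules $V$ (see [HLXZ, Section 3]). For ${\rm gl.dim}\,B<\infty$, Zhang [Z, Theorem 1.1] proved
\begin{equation}\label{zhang}
\mon(B,{}^\perp A)=\mon(B,A)\cap{}^\perp\m.
\end{equation}
He also proved that $\m$ is left weakly Gorenstein if and only if $A$ is, when $B$ is the path algebra of an acyclic quiver ([Z, Theorem 1.3]). Luo and Zhu [LZ] allowed monomial relations. The most general result known to us is that of Gao, Zhang and Zhu [GZZ, Theorem 1.2], which covers every $B$ of finite global dimension.

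\vskip5pt

If $\m$ is left weakly Gorenstein, then so are $A$ and $B$, without any hypothesis (Lemma \ref{descent}). So the natural general problem is the following.

\vskip5pt

{\bf Question 1.} \ If $A$ and $B$ are left weakly Gorenstein, is $A\otimes_kB$ left weakly Gorenstein?

\vskip5pt

Consider the following condition on $B$.

\vskip5pt

(TA) \ {\it Every exact complex of finitely generated projective right $B$-modules is totally acyclic.}

\vskip5pt

\noindent It holds if ${\rm inj.dim}\,B_B<\infty$, and so for all Gorenstein algebras. It also holds for some algebras of infinite self-injective dimension (Example \ref{TAexamples}). It implies that $B$ is left weakly Gorenstein.

\begin{thm}\label{tensor} Let $A$ and $B$ be finite-dimensional $k$-algebras, and $\m=A\otimes_kB$. Assume that $B$ satisfies {\rm(TA)}. Then

\vskip5pt

$(1)$ \ ${}^\perp\m=\{X\in\m\mbox{-}{\rm mod}\ |\ {}_AX\in{}^\perp A,\ \ \D(A)\otimes_AX\in\gp(B)\}.$

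\vskip5pt

$(2)$ \ $\gp(\m)=\{X\in\m\mbox{-}{\rm mod}\ |\ {}_AX\in\gp(A),\ \ \D(A)\otimes_AX\in\gp(B)\}.$

\vskip5pt

$(3)$ \ $\m$ is left weakly Gorenstein if and only if $A$ is left weakly Gorenstein.
\end{thm}

Theorem \ref{tensor} is proved in Section 3. Part (1) describes all the semi-Gorenstein-projective modules, whether monic or not, and it implies (\ref{zhang}) for a larger class of algebras $B$ (Corollary \ref{monic}). For Gorenstein algebras $B$, descriptions of $\gp(\m)$ close to (2) are due to Shen [Sh].

\subsection{} In general the answer to Question 1 is negative. Let $\Delta$ be the algebra given by the quiver with vertices $1$ and $2$, an arrow $\alpha:2\lra1$ and a loop $\beta$ at $2$, with relations $\beta^2=0=\alpha\beta$. It has dimension $4$ and five indecomposable modules, and all its semi-Gorenstein-projective modules are projective ([Z, Subsection 4.4]).

\begin{thm}\label{square} Let $k$ be a field, and $\m=\Delta\otimes_k\Delta$.

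\vskip5pt

$(1)$ \ If $k$ is not algebraic over a finite field, then there is a double semi-Gorenstein-projective $\m$-module $X$ of dimension $12$ such that $\Ker\phi_X$ and $\cok\phi_X$ are simple. In particular, $\m$ is not left weakly Gorenstein.

\vskip5pt

$(2)$ \ If $k$ is algebraic over a finite field, then $\m$ is left weakly Gorenstein.

\vskip5pt

$(3)$ \ For every field $k$, the algebra $\m$ is not CM-free.
\end{thm}

Theorem \ref{square} is proved in Section 4. The example has the least possible dimension, since every algebra of dimension at most $3$ satisfies (TA). Comparing $\mathbb F_p$ with $\mathbb F_p(t)$, one also sees that weak Gorensteinness can be lost under an extension of the ground field.

\subsection{} Now let $\m=\left(\begin{smallmatrix}A&M\\0&B\end{smallmatrix}\right)$ be an Artin algebra. Under the three conditions
$$\pd{}_AM<\infty,\qquad \pd M_B<\infty,\qquad \Ext_B^i(Y,\D(M))=0\ \mbox{ for all } Y\in{}^\perp B,\ i\ge1,$$
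Zhang [Z, Theorem 1.2] showed that $\m$ is left weakly Gorenstein if and only if $A$ and $B$ are left weakly Gorenstein and all the modules in ${}^\perp\m$ are monic with respect to $M$. Under the same three conditions, Luo and Zhu [LZ, Section 5] showed that the last requirement is redundant. We prove that either one of the second and third conditions can be left out.

\begin{thm}\label{matrix} Let $\m=\left(\begin{smallmatrix}A&M\\0&B\end{smallmatrix}\right)$ be an Artin algebra. Assume that

\vskip5pt

{\rm(a)} \ $\pd{}_AM<\infty$, and

{\rm(b)} \ there is an integer $d\ge0$ such that $\Tor_i^B(M,Y)=0$ for all $i>d$ and all $Y\in{}^\perp B$.

\vskip5pt

\noindent Then $\m$ is left weakly Gorenstein if and only if $A$ and $B$ are left weakly Gorenstein. In particular, this holds whenever ${}_AM$ and $M_B$ have finite projective dimension.
\end{thm}

Theorem \ref{matrix} is proved in Section 5. Neither (a) nor (b) can be omitted (Remark \ref{sharp}).

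\subsection{} The example which shows that (a) is needed also settles the two questions below. They are posed in [RZ1, 9.2 and 9.3], and the second was also raised by Marczinzik. Both are listed as open in [Z, Subsections 1.5 and 1.6], and the second again in [GZZ].

\vskip5pt

{\bf Question 2.} \ (i) \ Is every CM-free algebra left weakly Gorenstein?

(ii) \ Is an algebra left weakly Gorenstein if and only if it is right weakly Gorenstein?

\begin{thm}\label{asymmetry} Let $k$ be a field which is not algebraic over a finite field. There are a Gorenstein $k$-algebra $\Gamma$ and a $\Gamma$-module $M$ such that $\m=\left(\begin{smallmatrix}\Gamma&M\\0&k\end{smallmatrix}\right)$ has dimension $43$, has three simple modules, and satisfies the following.

\vskip5pt

$(1)$ \ Every semi-Gorenstein-projective right $\m$-module is projective.

\vskip5pt

$(2)$ \ There is a semi-Gorenstein-projective left $\m$-module which is not projective.

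\vskip5pt

\noindent Thus $\m$ is CM-free and right weakly Gorenstein, but it is not left weakly Gorenstein.
\end{thm}

Theorem \ref{asymmetry} is proved in Section 6. Both of our constructions use a scalar of infinite multiplicative order, an idea which goes back to Schulz [Sc] and also underlies [JS1], [M] and [RZ1]. Asymmetric vanishing of cohomology over self-injective algebras was found by Jorgensen and \c{S}ega [JS2], and Cummings [Cu] used triangular extensions to break the left-right symmetry of finitistic dimensions. The point in Section 6 is to obtain an asymmetry which holds for all modules on one side at once. Our counterexamples leave Questions 1 and 2 open over finite fields; see Subsection 6.5.

\section{\bf Preliminaries: Dual-exact complexes}

\subsection{A criterion for weak Gorensteinness} Let $A$ be an Artin algebra. By a {\it projective complex} we mean a complex
$$T:\quad\cdots\lra T_{n+1}\stackrel{d_{n+1}}\lra T_n\stackrel{d_n}\lra T_{n-1}\lra\cdots\qquad(n\in\mathbb Z)$$
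of finitely generated projective left $A$-modules. Put ${\rm C}_n(T)=\cok d_{n+1}$. We call $T$ {\it dual-exact} if $T^*$ is exact, and {\it eventually exact} if ${\rm H}_n(T)=0$ for $n\gg0$. The following lemma is well known (compare [AB] and [RZ2]).

\begin{lem}\label{dictionary} $(1)$ \ Let $T$ be a dual-exact projective complex with ${\rm H}_i(T)=0$ for all $i>n$, and let $X={\rm C}_n(T)$. Then $X\in{}^\perp A$, and
$$\Ker\phi_X\cong{\rm H}_n(T),\qquad\cok\phi_X\cong{\rm H}_{n-1}(T),\qquad\Ext^i_A(X^*,A)\cong{\rm H}_{n-1-i}(T)\quad(i\ge1).$$
In particular, $X\in\gp(A)$ if and only if $T$ is exact.

\vskip5pt

$(2)$ \ If $X\in{}^\perp A$, then any projective resolution of $X$ is the part in degrees $\ge0$ of a dual-exact projective complex.
\end{lem}

\pf (1) \ The part of $T$ in degrees $\ge n$ is a projective resolution of $X$. As $T^*$ is exact, one has $X\in{}^\perp A$, and
$\cdots\lra T_{n-2}^*\lra T_{n-1}^*\lra X^*\lra0$
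is a projective resolution. Dualizing it gives $X^{**}=\Ker d_{n-1}$ and the formula for $\Ext^i_A(X^*,A)$. Under this identification, $\phi_X$ is the map ${\rm C}_n(T)\lra\Ker d_{n-1}$ induced by $d_n$. This gives its kernel and cokernel.

\vskip5pt

(2) \ Let $P\lra X$ and $Q\lra X^*$ be projective resolutions. The complex $\cdots\lra Q_1\lra Q_0\lra P_0^*\lra P_1^*\lra\cdots$ is exact. Take its dual. $\s$

\begin{cor}\label{criterion} An Artin algebra is left weakly Gorenstein if and only if every dual-exact and eventually exact projective complex over it is exact.
\end{cor}

We will also use the standard fact that a semi-Gorenstein-projective module of finite projective dimension is projective.

\subsection{The condition (TA)} Since $T\cong T^{**}$, an algebra satisfies (TA) if and only if every dual-exact projective complex over it is exact. By Corollary \ref{criterion}, such an algebra is left weakly Gorenstein.

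\begin{exm}\label{TAexamples} {\rm (1) \ If ${\rm inj.dim}\,B_B<\infty$, then $B$ satisfies (TA). Indeed, if $Q$ is an exact complex of projective modules, then $\Hom_B(Q,N)$ is exact for every $N$ of finite injective dimension, by induction on that dimension.

\vskip5pt

(2) \ Let $B=k[x_1,\dots,x_e]/(x_1,\dots,x_e)^2$ with $e\ge2$, and let $J$ be its radical. An exact complex of finitely generated free $B$-modules is the direct sum of a contractible complex and an exact complex $Q$ with $d(Q)\subseteq JQ$. As $d(JQ)=0$, both the cycles and the boundaries of $Q$ are equal to $JQ$. Hence ${\rm rank}\,Q_{n+1}=e\cdot{\rm rank}\,Q_n$ for all $n\in\mathbb Z$, which forces $Q=0$. So $B$ satisfies (TA) and is CM-free. It has infinite self-injective dimension.

\vskip5pt

(3) \ A $k$-algebra of dimension at most $3$ is semisimple, or is isomorphic to one of $k[x]/(x^2)$, $k[x]/(x^3)$, $k\times k[x]/(x^2)$, $\left(\begin{smallmatrix}k&k\\0&k\end{smallmatrix}\right)$ and $k[x,y]/(x,y)^2$. By (1) and (2), it satisfies (TA).}
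\end{exm}

\section{\bf Tensor algebras: Proof of Theorem \ref{tensor}}

In this section $A$ and $B$ are finite-dimensional $k$-algebras, and $\m=A\otimes_kB$.

\subsection{Complexes over tensor algebras} Let $T$ be a projective complex over $\m$. Its restriction ${}_AT$ is a projective complex over $A$. Since $\D(A)\otimes_A\m\cong\D(A)\otimes_kB$, the complex $\D(A)\otimes_AT$ is a projective complex over $B$.

\begin{lem}\label{twostep} $(1)$ \ ${}_AT$ is dual-exact if and only if $\D(A)\otimes_AT$ is exact.

\vskip5pt

$(2)$ \ $T$ is dual-exact over $\m$ if and only if $\D(A)\otimes_AT$ is dual-exact over $B$.
\end{lem}

\pf For a projective module $P$ over any finite-dimensional algebra $C$, there is a natural isomorphism $\D\Hom_C(P,C)\cong\D(C)\otimes_CP$. This gives (1). Together with the isomorphism
\begin{equation}\label{nakayama}
\D(\m)\otimes_\m T\cong\D(B)\otimes_B(\D(A)\otimes_AT),
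\end{equation}
which comes from $\D(\m)\cong\D(A)\otimes_k\D(B)$, it gives (2). $\s$

\vskip5pt

The next lemma is a form of [Z, Lemma 4.6(ii)] for arbitrary $B$; compare [GZZ].

\begin{lem}\label{descent} If $\m$ is left weakly Gorenstein, then so are $A$ and $B$.
\end{lem}

\pf Let $P$ be a dual-exact and eventually exact projective complex over $A$. The projective complex $P\otimes_kB$ over $\m$ has the same two properties, since its dual is $P^*\otimes_kB$. By Corollary \ref{criterion} it is exact. Hence $P$ is exact, and $A$ is left weakly Gorenstein. The argument for $B$ is the same. $\s$

\subsection{Proof of Theorem \ref{tensor}} Let $X\in{}^\perp\m$. By Lemma \ref{dictionary}(2), one has $X={\rm C}_0(T)$ for a dual-exact projective complex $T$ with ${\rm H}_i(T)=0$ for $i>0$. By Lemma \ref{twostep}(2), $\D(A)\otimes_AT$ is dual-exact over $B$. By (TA) it is exact, and so totally acyclic. Therefore
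$$\D(A)\otimes_AX={\rm C}_0(\D(A)\otimes_AT)\in\gp(B).$$
By Lemma \ref{twostep}(1), ${}_AT$ is dual-exact. Applying Lemma \ref{dictionary}(1) over $\m$ and over $A$, we get ${}_AX\in{}^\perp A$ and
\begin{equation}\label{restrict}
X\in\gp(\m)\ \Longleftrightarrow\ T\mbox{ is exact}\ \Longleftrightarrow\ {}_AX\in\gp(A).
\end{equation}

Conversely, let $X$ be a $\m$-module with ${}_AX\in{}^\perp A$ and $\D(A)\otimes_AX\in\gp(B)$, and let $P$ be a $\m$-projective resolution of $X$. Since $\Tor_i^A(\D(A),X)\cong\D\Ext^i_A(X,A)=0$ for $i\ge1$, the complex $\D(A)\otimes_AP$ is a $B$-projective resolution of $\D(A)\otimes_AX$. By (\ref{nakayama}),
$$\Ext^i_\m(X,\m)\cong\Ext^i_B(\D(A)\otimes_AX,B)=0\qquad(i\ge1).$$
This proves (1). Assertion (2) follows from (1) and (\ref{restrict}). If ${}^\perp A=\gp(A)$, then (1) and (2) give ${}^\perp\m=\gp(\m)$. Together with Lemma \ref{descent}, this proves (3). $\s$

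\subsection{Monic modules} An algebra of finite global dimension satisfies (TA) and is CM-free. So the following corollary contains Zhang's formula (\ref{zhang}). It also applies to the algebras of Example \ref{TAexamples}(2), which have infinite global dimension.

\begin{cor}\label{monic} Assume that $B$ satisfies {\rm(TA)} and is CM-free. Then a $\m$-module $X$ lies in ${}^\perp\m$ if and only if ${}_AX\in{}^\perp A$ and $\Hom_A(X,A)$ is an injective right $B$-module. Moreover,
$$\mon(B,{}^\perp A)=\mon(B,A)\cap{}^\perp\m.$$
\end{cor}

\pf As $\Hom_A(X,A)\cong\D(\D(A)\otimes_AX)$, the first assertion is Theorem \ref{tensor}(1). Every module on either side of the stated equality is monic and lies in ${}^\perp A$ as an $A$-module. Let $X$ have these two properties. If $Q$ is a projective resolution of a right $B$-module $V$, then $Q\otimes_BX$ is a resolution of $V\otimes_BX$ by modules in ${}^\perp A$. Hence
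$$\Ext^i_A(V\otimes_BX,A)\cong\Ext^i_B(V,\Hom_A(X,A))\qquad(i\ge0).$$
So $X\in\mon(B,{}^\perp A)$ if and only if $\Hom_A(X,A)$ is injective over $B$, that is, if and only if $X\in{}^\perp\m$. $\s$

\section{\bf A tensor square which is not weakly Gorenstein}

\subsection{The algebra $\Delta$} The algebra $\Delta$ has basis $e_1,\ e_2,\ \alpha=e_1\alpha e_2,\ \beta=e_2\beta e_2$, and its radical has square zero. Thus
$$e_1\Delta e_1=ke_1,\qquad e_1\Delta e_2=k\alpha,\qquad e_2\Delta e_1=0,\qquad e_2\Delta=e_2\Delta e_2=k[\beta]/(\beta^2).$$
Let $S_1$ and $S_2$ be the simple modules. Then $S_1=\Delta e_1$ is projective and $\Ext^1_\Delta(S_2,S_1)\ne0$. If $X\in{}^\perp\Delta$, then its first syzygy is semisimple and lies in ${}^\perp\Delta$, so it is a direct sum of copies of $S_1$. Hence $X$ is projective, as observed in [Z].

\vskip5pt

In this section $\m=\Delta\otimes_k\Delta$. Put $e_{ij}=e_i\otimes e_j$ and $P_{ij}=\m e_{ij}$, and let
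$$a=\alpha\otimes e_2,\qquad a'=e_2\otimes\alpha,\qquad b=\beta\otimes1,\qquad b'=1\otimes\beta.$$
These elements satisfy
\begin{equation}\label{relations}
b^2=b'^2=ab=a'b'=0,\qquad bb'=b'b,\qquad ab'=b'a,\qquad a'b=ba'.
\end{equation}

\subsection{A family of dual-exact complexes} Let $0\ne q\in k$. For $n\in\mathbb Z$, put $T_n=P_{12}\oplus P_{21}\oplus P_{22}\oplus P_{22}$, and define $d_n:T_n\lra T_{n-1}$ by
$$d_n\begin{pmatrix}u\\v\\w\\w'\end{pmatrix}=\begin{pmatrix}(-1)^nub'\\-vb\\ua+va'+w(b+(-1)^nb')\\q^{-n}ua+va'+w'(b+(-1)^nqb')\end{pmatrix}.$$
By (\ref{relations}), the first two components of $d_{n-1}d_n$ vanish, and the fourth is
$$\big((-1)^nq^{1-n}+(-1)^{n-1}q^{1-n}\big)uab'+(-1+1)va'b+\big((-1)^{n-1}+(-1)^n\big)qw'bb'=0.$$
The third vanishes by the same computation with $q=1$. So $T$ is a projective complex.

\begin{lem}\label{homology} The complex $T$ is dual-exact, and
$$\dim_k{\rm H}_n(T)=\#\{i\in\{n,n+1\}\ |\ q^i=1\}.$$
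\end{lem}

\pf The two copies of $P_{22}$ form a subcomplex $T'$, which is degreewise a direct summand. It is the direct sum of two complexes with terms $P_{22}$ and differentials $b+(-1)^n\lambda b'$, where $\lambda=1$ or $q$. The quotient $T/T'$ is the direct sum of a complex with terms $P_{12}$ and differentials $\pm b'$, and a complex with terms $P_{21}$ and differentials $-b$. For the dual-exactness of $T$, it suffices to check that these four complexes are dual-exact.

\vskip5pt

One has $P_{22}^*=e_{22}\m=e_{22}\m e_{22}=k[b,b']/(b^2,b'^2)$. On this $4$-dimensional space, multiplication by $b\pm\lambda b'$ has rank $2$. So $(T')^*$ and $e_{22}T'$ are exact. Next, $P_{12}^*=e_1\Delta\otimes_kk[\beta]/(\beta^2)$, and on this space multiplication by $b'$ has kernel equal to its image. The same holds for $P_{21}^*$ and $b$. Thus $T$ is dual-exact.

\vskip5pt

We compute the homology one vertex at a time. The complex $e_{22}T=e_{22}T'$ is exact. At the vertex $12$ one has
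$$e_{12}P_{22}=\alpha\otimes k[\beta]/(\beta^2),\qquad e_{12}P_{12}=e_1\otimes k[\beta]/(\beta^2),\qquad e_{12}P_{21}=0.$$
On the first two spaces, right multiplication by $b$ is zero, and right multiplication by $b'$ has kernel equal to its image. Hence $e_{12}T'$ and $e_{12}(T/T')$ are exact, and so is $e_{12}T$. In the same way $e_{21}T$ is exact.

\vskip5pt

Finally, $e_{11}T_n$ has a basis consisting of $e_1\otimes\alpha\in P_{12}$, of $\alpha\otimes e_1\in P_{21}$, and of $\alpha\otimes\alpha$ in each copy of $P_{22}$. The map $d_n$ kills the last two vectors. It sends the span of the first two to the span of the last two by the matrix
$$\begin{pmatrix}1&1\\q^{-n}&1\end{pmatrix}.$$
This matrix is invertible if $q^n\ne1$. If $q^n=1$, it has rank $1$, and contributes one dimension to each of ${\rm H}_n(T)$ and ${\rm H}_{n-1}(T)$. $\s$

\subsection{Proof of Theorem \ref{square}} (1) \ By the assumption on $k$, we can choose $q$ of infinite multiplicative order. By Lemma \ref{homology}, ${\rm H}_0(T)$ and ${\rm H}_{-1}(T)$ are one-dimensional, and all the other homology modules vanish. By Lemma \ref{dictionary}(1), $X={\rm C}_0(T)$ is double semi-Gorenstein-projective, and $\Ker\phi_X$ and $\cok\phi_X$ are simple. The space $T_0$ has dimension $24$. At the vertices $22,\ 12,\ 21,\ 11$, the map $d_1$ has rank $4,\ 3,\ 3,\ 2$, respectively. So $\dim_kX=12$.

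\vskip5pt

(2) \ Let $X\in{}^\perp\m$. Let $\mathscr N$ be the class of $\m$-modules $N$ with $\Ext^n_\m(X,N)=0$ for $n\gg0$. It contains the injective modules and the modules of finite projective dimension. If it contains two terms of a short exact sequence, then it contains the third.

The indecomposable injective $\Delta$-modules are $I_1=\Delta e_2/k\beta$ and $I_2=\Delta e_2/k\alpha$. One has $\pd I_2=1$, and there are exact sequences
$$0\lra S_1\lra I_1\lra S_2\lra0,\qquad0\lra S_2\lra I_2\lra S_2\lra0.$$
Thus $\mathscr N$ contains $S_1\otimes S_1$, \ $S_1\otimes I_2$, \ $I_2\otimes S_1$ and $I_1\otimes I_2$. By the first sequence it also contains $S_2\otimes I_2$. By the second sequence, each simple $\m$-module $S$ other than $S_1\otimes S_1$ has a self-extension whose middle term lies in $\mathscr N$. Hence, for every simple $\m$-module $S$, the dimension of $\Ext^n_\m(X,S)$ is constant for $n\gg0$. So the syzygies $\Omega^nX$ in a minimal projective resolution have bounded dimension.

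Since $k$ is algebraic over a finite field, $X$ is defined over a finite subfield $k_0$, and then so are all the $\Omega^nX$. Over $k_0$ there are only finitely many modules of a given dimension. Hence $\Omega^nX\cong\Omega^{n+r}X$ for some $n\ge0$ and $r\ge1$. Splicing copies of the corresponding piece of the resolution gives an exact periodic complex. It is totally acyclic, because all these syzygies lie in ${}^\perp\m$. So $\Omega^nX\in\gp(\m)$. Extend the minimal resolution of $X$ to a dual-exact complex. By Lemma \ref{dictionary}(1), applied in degree $n$, this complex is exact. Therefore $X\in\gp(\m)$.

\vskip5pt

(3) \ Consider the complex with terms $P_{12}\oplus P_{22}$ and differentials
$$(u,w)\mapsto\big((-1)^nub',\ ua+w(b+(-1)^nb')\big).$$
The proof of Lemma \ref{homology} applies to it, with the $2\times2$ matrix replaced by $(1)$. So this complex is totally acyclic. Its differentials are nonzero and take values in the radical. Hence their cokernels are Gorenstein-projective and not projective. $\s$

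\section{\bf Triangular matrix algebras: Proof of Theorem \ref{matrix}}

Let $\m=\left(\begin{smallmatrix}A&M\\0&B\end{smallmatrix}\right)$ be an Artin algebra. We write $\m$-modules as $\binom XY_\varphi$, with an $A$-map $\varphi:M\otimes_BY\lra X$, and omit $\varphi$ when it is zero or the identity.

\subsection{Complexes over triangular matrix algebras} A projective $\m$-module is the direct sum of a module $\binom P0$ and a module $\binom{M\otimes_BQ}Q$, where ${}_AP$ and ${}_BQ$ are projective. There are no nonzero maps from the second kind to the first. Hence a projective complex $T$ over $\m$ fits into a degreewise split exact sequence
\begin{equation}\label{filtration}
0\lra\binom{M\otimes_BQ}Q\lra T\lra\binom P0\lra0,
\end{equation}
where $P$ and $Q$ are now projective complexes over $A$ and $B$, respectively.

\begin{lem}\label{matrixdual} If $\pd{}_AM<\infty$, then $T$ is dual-exact if and only if $P$ and $Q$ are dual-exact.
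\end{lem}

\pf For an $A$-module $X$ and a $B$-module $Y$, the sequence (\ref{filtration}) gives
$$\Hom_\m\big(T,\tbinom X0\big)\cong\Hom_A(P,X),\qquad\Hom_\m\big(T,\tbinom0Y\big)\cong\Hom_B(Q,Y).$$
One has ${}_\m\m=\binom A0\oplus\binom MB$. Hence $T$ is dual-exact if and only if $P$ is dual-exact and $\Hom_\m(T,\binom MB)$ is exact. Suppose that $P$ is dual-exact. Then $\Hom_A(P,M)$ is exact, because $\pd{}_AM<\infty$. By the exact sequence $0\lra\binom M0\lra\binom MB\lra\binom0B\lra0$, the complex $\Hom_\m(T,\binom MB)$ is then exact if and only if $\Hom_B(Q,B)$ is exact. $\s$

\begin{lem}\label{matrixtor} Assume condition {\rm(b)} of {\rm Theorem \ref{matrix}}, and let $Q$ be a dual-exact projective complex over $B$. If $Q$ is eventually exact, or exact, then $M\otimes_BQ$ has the same property.
\end{lem}

\pf Suppose that ${\rm H}_i(Q)=0$ for all $i>n$. Then ${\rm C}_n(Q)\in{}^\perp B$ by Lemma \ref{dictionary}(1). So ${\rm H}_{n+i}(M\otimes_BQ)\cong\Tor_i^B(M,{\rm C}_n(Q))=0$ for all $i>d$. If $Q$ is exact, this applies to every $n$. $\s$

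\subsection{Proof of Theorem \ref{matrix}} We use Corollary \ref{criterion}. Suppose that $A$ and $B$ are left weakly Gorenstein, and let $T$ be a dual-exact and eventually exact projective complex over $\m$. By Lemma \ref{matrixdual}, $P$ and $Q$ are dual-exact. The complex $Q$ is the lower component of $T$, so it is eventually exact, and hence exact. By Lemma \ref{matrixtor}, the first term of (\ref{filtration}) is exact. Thus $P$ is eventually exact, and hence exact. It follows that $T$ is exact.

\vskip5pt

Conversely, suppose that $\m$ is left weakly Gorenstein. Let $P$ and $Q$ be dual-exact and eventually exact projective complexes over $A$ and $B$. By Lemmas \ref{matrixdual} and \ref{matrixtor}, $\binom P0$ and $\binom{M\otimes_BQ}Q$ are dual-exact and eventually exact. So they are exact, and hence $P$ and $Q$ are exact. $\s$

\begin{rem}\label{sharp} {\rm Let $k$ be a field which is not algebraic over a finite field. One has
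$$\Delta\otimes_k\Delta\cong\begin{pmatrix}\Delta&\Delta\\0&\Delta\otimes_kk[\beta]/(\beta^2)\end{pmatrix},$$
where $\beta$ acts as zero on the bimodule. Condition (a) holds, and both diagonal algebras are left weakly Gorenstein, by Theorem \ref{tensor}. By Theorem \ref{square}, $\Delta\otimes_k\Delta$ is not. Hence (b) cannot be omitted. The algebra of Theorem \ref{asymmetry} satisfies (b) and has Gorenstein diagonal algebras. Hence (a) cannot be omitted either.}
\end{rem}

\section{\bf A right weakly Gorenstein algebra which is not left weakly Gorenstein}

Throughout this section, $0\ne q\in k$ has infinite multiplicative order. We will construct a Gorenstein algebra $\Gamma$ and a module $M$ such that $\Tor^\Gamma(-,M)$ detects finite projective dimension, while $\Ext_\Gamma(-,M)$ does not.

\subsection{A local algebra and a bimodule} Let
$$R=k[x,y,z]/(x^2,\ y^2,\ xz,\ yz,\ xy-z^2).$$
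It has basis $1,x,y,z,xy$. Its radical $J$ satisfies $J^3=0$ and $J^2={\rm soc}\,R=kxy$. So $R$ is local and self-injective. The following growth estimate is of a standard kind for short local algebras (compare [RZ3]).

\begin{lem}\label{betti} Let $V$ be an $R$-module, and $b_n=\dim_k\Tor_n^R(V,k)$. If $b_{n+1}\le b_n$ for $n\gg0$, then $b_n=0$ for $n\gg0$.
\end{lem}

\pf Let $\ell_n$ be the dimension of the syzygy $\Omega^nV$ in a minimal free resolution. Then $\ell_n+\ell_{n+1}=5b_n$. For $n\ge1$, the module $\Omega^nV$ embeds into $J^{\oplus b_{n-1}}$, so its radical has dimension at most $b_{n-1}$. Thus $\ell_n\le b_n+b_{n-1}$, and we get $3b_n\le b_{n-1}+b_{n+1}$ for $n\ge1$. By assumption $b_n$ is eventually a constant $b$. Then $3b\le2b$, so $b=0$. $\s$

\vskip5pt

Let $\sigma$ be the automorphism of $R$ given by
$$\sigma(x)=q^2x,\qquad\sigma(y)=y,\qquad\sigma(z)=qz.$$
Then $\sigma(r)x=xr$ for all $r\in R$. Let $R_\sigma$ be the bimodule $R$ with the right action twisted by $\sigma$. The map $R_\sigma\lra R,\ r\mapsto rx$, is a bimodule map. Let $\mu:R\otimes_kR\lra R$ be the multiplication. Define a bimodule $Z$ by the exact sequence
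\begin{equation}\label{Z}
0\lra Z\lra(R\otimes_kR)\oplus R_\sigma\xrightarrow{(\mu,\,-x)}R\lra0,
\end{equation}
and regard $K=\Ker\mu$ as a sub-bimodule of $Z$. The sequences defining $Z$ and $K$ split on each side. So $Z$ and $K$ are projective on each side, and $\dim_kZ=25$. Hence the functors
$$\Psi=\Hom_R(Z,-),\qquad\Sigma=\Hom_R(K,-)$$
on left $R$-modules are exact.

\vskip5pt

For a left $R$-module $N$, let $I(N)=\Hom_k(R,N)$. This is an injective module, and $N$ embeds into it by $j(n)(r)=rn$. Let $N^\sigma$ be $N$ with the action twisted by $\sigma$. Applying $\Hom_R(-,N)$ to the sequences defining $Z$ and $K$, we get
\begin{equation}\label{Psi}
\Psi N=\big(I(N)\oplus N^\sigma\big)/\{(jn,-xn)\ |\ n\in N\},\qquad\Sigma N=I(N)/jN.
\end{equation}
So there is a natural exact sequence
$$0\lra N^\sigma\stackrel\iota\lra\Psi N\stackrel\pi\lra\Sigma N\lra0,$$
where $\pi$ is restriction to $K$. Since $x$ acts as zero on $k$, one has $\Psi k=\Sigma k\oplus k$. Let $p:\Psi k\lra k$ be the projection and $s:\Sigma k\lra\Psi k$ the inclusion. Then $p\iota=1$ and $\iota p+s\pi=1$ on $k$ and $\Psi k$, respectively.

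\subsection{An operator on Ext groups} Let $E=R/(y,z)=k[x]/(x^2)$. Denote by $\xi\in\Ext^1_R(k,k)$ and $\eta\in\Ext^1_R(\Sigma k,k)$ the classes of the extensions
$$0\lra k\stackrel{1\mapsto x}\lra E\lra k\lra0,\qquad0\lra k\stackrel j\lra I(k)\lra\Sigma k\lra0.$$
We write Yoneda products as compositions, so that left multiplication by the class of an extension is its connecting homomorphism.

\begin{lem}\label{identities} One has \ $p\,\Psi(\xi)\,\iota=q^2\xi$, \ \ $p\,\Psi(\xi)\,s=\eta$, \ and \ $\eta\,\Sigma(\xi)=-\xi\,\eta$.
\end{lem}

\pf By the naturality of $\iota$, the class $p\,\Psi(\xi)\,\iota$ is that of $0\lra k\lra E^\sigma\lra k\lra0$. On $E^\sigma$, the elements $y$ and $z$ act as zero, and $x$ acts as multiplication by $q^2x$. This gives the first identity.

\vskip5pt

By (\ref{Psi}), the pullback of $0\lra\Psi k\lra\Psi E\lra\Psi k\lra0$ along $s$ has middle term
$$\big(I(E)\oplus kx\big)/\{(jn,-xn)\ |\ n\in E\}.$$
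To push out along $p$, we factor out the image of $I(kx)\oplus0$. Identifying $kx$ and $E/kx$ with $k$, we obtain $(I(k)\oplus k)/k(j1,-1)$. This module is isomorphic to $I(k)$ via $f\mapsto(f,0)$, and the isomorphism takes $j1$ to $(0,1)$. So the resulting extension is $\eta$.

\vskip5pt

The sequences $0\lra N\lra I(N)\lra\Sigma N\lra0$ for $N=k,\,E,\,k$ form a commutative $3\times3$ diagram with exact rows and columns. The third identity is the anticommutativity of the connecting homomorphisms in such a diagram ([CE, Chapter III, Proposition 4.1]). $\s$

\vskip5pt

Applying $-\otimes_Rk$ to (\ref{Z}) gives $Z\otimes_Rk=J\oplus k$, where the first summand is $K\otimes_Rk$. Let $\rho:Z\otimes_Rk\lra J$ be the projection. Since $Z$ and $K$ are projective on each side, adjunction gives maps
\begin{align*}
\rho_N&:\ \Ext^n_R(J,N)\stackrel{\Ext(\rho,N)}\lra\Ext^n_R(Z\otimes_Rk,N)\cong\Ext^n_R(k,\Psi N),\\
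\theta_N&:\ \Ext^n_R(J,N)=\Ext^n_R(K\otimes_Rk,N)\cong\Ext^n_R(k,\Sigma N).
\end{align*}
They are natural in $N$ and commute with connecting homomorphisms. As $\rho$ is the identity on $K\otimes_Rk$, one has $\pi\rho_N=\theta_N$. Put
$$U^n=\Ext^n_R(J,k),\qquad H^n=\Ext^n_R(k,k),\qquad\partial=p\rho_k:\ U^n\lra H^n.$$

\begin{prop}\label{weyl} The map $\partial\xi:U^n\lra U^{n+1}\lra H^{n+1}$ is bijective for $n\gg0$.
\end{prop}

\pf Put $\gamma=\eta\theta_k:U^n\lra H^{n+1}$. Since $I(k)$ is injective, $\gamma$ is bijective for $n\ge1$. For $u\in U^n$, Lemma \ref{identities} gives
\begin{align*}
\partial(\xi u)&=p\,\Psi(\xi)\,(\iota p+s\pi)\,\rho_k(u)=q^2\xi\,\partial(u)+\gamma(u),\\
\gamma(\xi u)&=\eta\,\Sigma(\xi)\,\theta_k(u)=-\xi\,\gamma(u).
\end{align*}
For $n\ge2$, let $L=\gamma^{-1}\partial:U^n\lra U^{n-1}$. The two equalities give
\begin{equation}\label{qweyl}
L\xi=1-q^2\xi L\qquad\mbox{on }U^n,\ n\ge2.
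\end{equation}

For $n\ge1$, let $\Theta_n$ be the finite set of eigenvalues of $L\xi$ on $U^n$, in an algebraic closure of $k$. It suffices to show that $0\notin\Theta_n$ for $n\gg0$. Put $f(t)=1-q^2t$. For $n\ge2$, a nonzero eigenvalue of $\xi L$ on $U^n$ is an eigenvalue of $L\xi$ on $U^{n-1}$. So (\ref{qweyl}) gives $\Theta_n\subseteq f(\Theta_{n-1}\cup\{0\})$. By induction,
$$\Theta_n\subseteq f^{n-1}(\Theta_1)\cup\{f^i(0)\ |\ i\ge1\},$$
where $f^i$ is the $i$-th iterate. With $c=(1+q^2)^{-1}$, one has $f^i(t)=c+(-q^2)^i(t-c)$. Now $c\ne0$, and $-q^2$ is not a root of unity. Hence, for each $t$, there is at most one $i\ge0$ with $f^i(t)=0$. In particular $f^i(0)\ne0$ for $i\ge1$. Since $\Theta_1$ is finite, $0\notin\Theta_n$ for $n\gg0$. $\s$

\subsection{The algebra $\Gamma$ and the module $M$} Let $\Gamma=\left(\begin{smallmatrix}R&Z\\0&R\end{smallmatrix}\right)$, an algebra of dimension $35$. For a left $R$-module $N$, put
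$$F(N)=\binom N{\Psi N}_{\rm ev},\qquad G(N)=\binom0N,$$
where ${\rm ev}:Z\otimes_R\Psi N\lra N$ is the evaluation. The functors $F$ and $G$ are exact. They are right adjoint to the functors taking $\binom XY_\varphi$ to $X$ and to $Y$, respectively. The latter are exact and preserve projective modules. Hence $F$ and $G$ preserve injective modules, and there are isomorphisms
\begin{equation}\label{adjoint}
\Ext^n_\Gamma\big(\tbinom XY_\varphi,F(N)\big)\cong\Ext^n_R(X,N),\qquad\Ext^n_\Gamma\big(\tbinom XY_\varphi,G(N)\big)\cong\Ext^n_R(Y,N),
\end{equation}
compatible with connecting homomorphisms in $N$. Under (\ref{adjoint}), the natural epimorphism $\binom01:F(N)\lra G(\Psi N)$ induces the map
\begin{equation}\label{induced}
\Ext^n_R(X,N)\stackrel{\Ext(\varphi,N)}\lra\Ext^n_R(Z\otimes_RY,N)\cong\Ext^n_R(Y,\Psi N).
\end{equation}
For $n=0$ this is the definition of the adjunction. The general case follows by applying this to a $\Gamma$-projective resolution of $\binom XY_\varphi$.

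\begin{lem}\label{gorenstein} The algebra $\Gamma$ is Gorenstein, with ${\rm inj.dim}\,{}_\Gamma\Gamma\le1$ and $\pd{}_\Gamma F(R)\le1$.
\end{lem}

\pf Suppose that $X$ and $Y$ are projective, or equivalently injective, over $R$. Then so are $Z\otimes_RY$ and $\Psi X$. The standard exact sequences
$$0\lra\tbinom{Z\otimes_RY}0\lra\tbinom X0\oplus\tbinom{Z\otimes_RY}Y\lra\tbinom XY_\varphi\lra0,$$
$$0\lra\tbinom XY_\varphi\lra F(X)\oplus G(Y)\lra G(\Psi X)\lra0$$
show that $\binom XY_\varphi$ has projective and injective dimension at most $1$. This applies to ${}_\Gamma\Gamma$, and to the injective cogenerator $F(R)\oplus G(R)$. $\s$

\vskip5pt

Let $g=\binom0p:F(k)\lra G(k)$. Define $M$ by pushing out the exact sequence
$$0\lra F(k)\lra F(E)\lra F(k)\lra0$$
along $g$. This gives an exact sequence
\begin{equation}\label{M}
0\lra G(k)\lra M\lra F(k)\lra0.
\end{equation}
As $\dim_k\Psi k=5$, one has $\dim_kM=7$.

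\begin{prop}\label{test} $(1)$ \ The left $\Gamma$-module $W=\binom Jk_\rho$ has infinite projective dimension, and $\Ext^n_\Gamma(W,\Gamma\oplus M)=0$ for $n\gg0$.

\vskip5pt

$(2)$ \ If $V$ is a right $\Gamma$-module with $\Tor_n^\Gamma(V,M)=0$ for $n\gg0$, then $\pd V<\infty$.
\end{prop}

\pf (1) \ The lower component of a finite projective resolution of $W$ would be a finite projective resolution of ${}_Rk$. So $\pd W=\infty$. By Lemma \ref{gorenstein}, $\Ext^n_\Gamma(W,\Gamma)=0$ for $n\ge2$. By (\ref{adjoint}),
$$\Ext^n_\Gamma(W,F(k))=U^n,\qquad\Ext^n_\Gamma(W,G(k))=H^n,$$
and by (\ref{induced}) the map $g$ induces $\partial$. Hence the connecting homomorphism of (\ref{M}) is $\partial\xi:U^n\lra H^{n+1}$. It is bijective for $n\gg0$, by Proposition \ref{weyl}. So $\Ext^n_\Gamma(W,M)=0$ for $n\gg0$.

\vskip5pt

(2) \ Put $t_n=\dim_k\Tor_n^\Gamma(V,F(k))$. The connecting homomorphism of (\ref{M}) is bijective for $n\gg0$. By the construction of $M$, it is a composition
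\begin{equation}\label{factor}
\Tor_{n+1}^\Gamma(V,F(k))\lra\Tor_n^\Gamma(V,F(k))\lra\Tor_n^\Gamma(V,G(k)).
\end{equation}
Hence $t_{n+1}\le t_n$ for $n\gg0$.

Since $F$ is exact, $F\cong F(R)\otimes_R-$, and the $\Gamma$-$R$-bimodule $F(R)$ is projective as a right $R$-module. Let $Q$ be a projective resolution of $V$. Then $Q'=Q\otimes_\Gamma F(R)$ is a complex of projective right $R$-modules. By Lemma \ref{gorenstein}, ${\rm H}_n(Q')=0$ for $n\ge2$. So the part of $Q'$ in degrees $\ge1$ is a projective resolution of $V'=\cok(Q'_2\lra Q'_1)$. As $Q'\otimes_Rk\cong Q\otimes_\Gamma F(k)$, we get
$$t_{n+1}=\dim_k\Tor_n^R(V',k)\qquad(n\ge1).$$
By Lemma \ref{betti}, $t_n=0$ for $n\gg0$. By (\ref{factor}), also $\Tor_n^\Gamma(V,G(k))=0$ for $n\gg0$.

The simple $\Gamma$-modules are $G(k)$ and $\binom k0$. In the exact sequence
$$0\lra\tbinom k0\lra F(k)\lra G(\Psi k)\lra0,$$
all the composition factors of the last term are $G(k)$. Hence $\Tor_n^\Gamma(V,-)$ vanishes on both simple modules for $n\gg0$, and so $\pd V<\infty$. $\s$

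\subsection{Proof of Theorem \ref{asymmetry}} Since $k$ is not algebraic over a finite field, a scalar $q$ of infinite order exists. Let $\m=\left(\begin{smallmatrix}\Gamma&M\\0&k\end{smallmatrix}\right)$, with diagonal idempotents $\varepsilon_1$ and $\varepsilon_2$. It has dimension $35+7+1=43$ and three simple modules. The functor $X\mapsto\binom X0$ from $\Gamma$-modules to $\m$-modules is exact and preserves projective modules. So, for a left $\m$-module $N$ and a right $\m$-module $N'$, one has
\begin{equation}\label{onepoint}
\Ext^n_\m\big(\tbinom X0,N\big)\cong\Ext^n_\Gamma(X,\varepsilon_1N),\qquad\Tor_n^\m\big(N',\tbinom X0\big)\cong\Tor_n^\Gamma(N'\varepsilon_1,X).
\end{equation}

(1) \ Let $N'$ be a semi-Gorenstein-projective right $\m$-module. The projective right module $\varepsilon_2\m$ is simple, and its $k$-dual is $\binom0k$. Therefore
$$\Tor_n^\m\big(N',\tbinom0k\big)\cong\D\Ext^n_\m(N',\varepsilon_2\m)=0\qquad(n\ge1).$$
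The exact sequence $0\lra\binom M0\lra\m\varepsilon_2\lra\binom0k\lra0$ and (\ref{onepoint}) then give $\Tor_n^\Gamma(N'\varepsilon_1,M)=0$ for $n\ge1$. By Proposition \ref{test}(2), $N'\varepsilon_1$ has finite projective dimension over $\Gamma$. By (\ref{onepoint}), $\Tor_n^\m(N',-)$ also vanishes on the other two simple modules for $n\gg0$. So $\pd N'<\infty$, and hence $N'$ is projective.

\vskip5pt

(2) \ As $\varepsilon_1\m=\Gamma\oplus M$, Proposition \ref{test}(1) and (\ref{onepoint}) show that $\binom W0$ has infinite projective dimension and that $\Ext^n_\m(\binom W0,\m)=0$ for $n\gg0$. So a sufficiently high syzygy of $\binom W0$ is semi-Gorenstein-projective and not projective.

\vskip5pt

By (1), $\m$ is right weakly Gorenstein. If $X\in\gp(\m)$, then $X^*$ is projective by (1), and so $X\cong X^{**}$ is projective. Thus $\m$ is CM-free. In particular, the module found in (2) is not Gorenstein-projective, and $\m$ is not left weakly Gorenstein. $\s$

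\subsection{Problems} The condition (TA) is sufficient in Theorem \ref{tensor}(3), and by Theorem \ref{square} it cannot be replaced by weak Gorensteinness. We do not know whether it is necessary.

\vskip5pt

{\bf Problem 1.} \ Let $k$ be a field which is not algebraic over a finite field. Suppose that $A\otimes_kB$ is left weakly Gorenstein for every left weakly Gorenstein $k$-algebra $A$. Does $B$ satisfy (TA)?

\vskip5pt

{\bf Problem 2.} \ Do Questions 1 and 2 also have negative answers over finite fields?

\vskip5pt

The last paragraph of the proof of Theorem \ref{square}(2) shows that such a counterexample would need a semi-Gorenstein-projective module whose syzygies have unbounded dimension.

\end{document}
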